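# Exact crossover exponent of an epidemic model of drug resistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a one-dimensional epidemic whose sites are empty, healthy, infected by a normal strain, or infected by a drug-resistant mutant. Simulations of this model show two active phases. We determine rigorously the singularity of the boundary between them at the point where it reaches zero mutation rate. For arbitrary birth and infection rates and any sufficiently small cure rate, there is a neutral value of the mortality. Let the mortality exceed it by a small amount $s$. Up to powers of $\ln(1/s)$, the strains coexist when the mutation rate is below $s^2$, and only the resistant strain persists when it is above $s^2$. The crossover exponent is thus exactly 2, against the mean-field value 1, and the order parameter develops a jump as the mutation rate vanishes. The proof uses no duality and no symmetry between the strains.

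## I. Introduction

Rate equations describe an epidemic well when the population is thoroughly mixed. On a chain they fail, because an infection advances only through the edges of the region it already holds. Lattice models then show continuous transitions into absorbing states, generically in the directed percolation (DP) class [1]. A line of such transitions may end at a point with different critical behavior. If $s$ and $r$ are the two fields that vanish there, the line arrives as $r\propto s^{\kappa}$. The crossover exponent $\kappa$ sets the size of the region in which DP scaling can be seen.

Drug resistance provides a natural example, since a treatable strain both competes with its resistant mutant and keeps producing it. Schinazi [2] introduced a particle system for this situation. Da Silva, Fulco, Lyra and Viswanathan [3] simulated it on a chain and found a healthy phase, a resistant phase and a coexistence phase. They estimated $\beta/\nu=0.25(1)$ and concluded that the transitions are consistent with DP.

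For two-state models, the value $\kappa=2$ at a compact DP end point has been obtained from field theory [4], series expansions [5] and simulations [6]. The same law appears in spatial population genetics [7]. The closest rigorous work we know is that of Newman, Ravishankar and Schertzer [8], who obtain scaling limits of vanishingly small perturbations of the voter model through duality. Alter and Amir [9] proved that the original strain of a mutating contact process is lost when the strains have equal rates. Central limit theorems are known for one interface of the multitype contact process, with a common death rate and no mutation [10,11]. None of these results locates the phase boundary of the four-state model.

In this work we prove that $\kappa=2$ for that model, at fixed rates that include the choice $\beta_1=\beta_2=\beta_3=1$ of Ref. [3]. The strains are removed by different mechanisms, so no symmetry identifies the end point, and we construct it as the zero of an interface velocity. We draw on contour estimates [12], regeneration [11,13], martingale approximation [14] and block constructions [15].

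## II. The model and its limiting cases

Each site of $\mathbb Z$ is empty (0), healthy (1), normally infected (2) or infected by the resistant strain (3). Time is continuous. The rates are given in Table 1, where $n_i$ counts nearest neighbors in state $i$.

| Event | Change | Rate |
|---|---|---|
| Birth | $0\to1$ | $\beta_1$ |
| Normal infection | $1\to2$ | $\beta_2n_2$ |
| Resistant infection | $1\to3$ | $\beta_3n_3$ |
| Cure | $2\to1$ | $p_c$ |
| Mutation | $2\to3$ | $p_r$ |
| Death | $3\to0$ | $p_m$ |

*Table 1. Transition rates.*

Let $\rho_i$ be the density of state $i$. In mean-field theory the resistant phase has $\rho_1=p_m/\beta_3$, and the normal strain invades it if $\beta_2\rho_1>p_c+p_r$. The boundary is the straight line $p_r=(\beta_2/\beta_3)p_m-p_c$, so $\kappa=1$.

The normal strain alone, at $p_r=0$, is a contact process. The resistant strain alone is a forest fire model. To follow both, we describe a site by a *status*, ordered as empty $<$ healthy $<$ infected, and a *color*, N or R, which records the last strain that occupied it. An uninfected site is a *hole*. An *interface* is a bond whose ends have different colors, and we place it at a half-integer. Without mutation, interfaces make nearest-neighbor jumps and annihilate in pairs, and none is created.

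## III. Phase boundary and crossover exponent

**Theorem.** *Fix $\beta_1,\beta_2,\beta_3>0$. For every sufficiently small $p_c>0$ there are $p_m^0>0$ and $s_0>0$, with $p_m^0=(\beta_3/\beta_2+o(1))p_c$ as $p_c\to0$, such that the following holds. Put $s=p_m-p_m^0$, and let $|s|<s_0$ and $0<p_r<s_0$. Below, $K$ is an absolute constant.*

*(a) If $s>0$ and $p_r\le s^2/\ln^K(1/s)$, the process started with all sites in state 2 has $\liminf_t\rho_2(t)\ge3/4$. There is a translation-invariant stationary state with $\rho_2\ge3/4$ and $\rho_3>0$.*

*(b) Suppose that $s\le0$, or that $s>0$ and $p_r\ge s^2\ln^K(1/s)$. Start from any state in which all sites are infected. Then each site spends a finite expected total time in state 2, and its probability of being in state 3 has lower limit at least $9/10$.*

We write $r=p_r$. The letters $C,c,\gamma$ denote positive constants that may change from line to line. The dynamics without mutation has generator $L_0$ and semigroup $Q_t$. The full generator is $L=L_0+rM$, where $Mf$ sums the changes of $f$ over all possible mutations.

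### A. Control of the holes

Construct the process from independent Poisson marks for birth, cure, death and mutation, and from infection arrows of rate $\max(\beta_2,\beta_3)$, thinned for the weaker strain. An arrow usable by both strains is *universal*. Influence travels only along arrows, so it covers a distance $d\ge C_0t$ in time $t$ with probability at most $Ce^{-d}$. We call this *finite speed*.

Assume $p_c+p_m\le\varepsilon_1$. Add independent marks to the cure and death marks to obtain *resets* of total rate $\varepsilon_1$. In an auxiliary process of statuses, a reset empties a site, births act as before, and only universal arrows infect. This process is monotone. Started from the statuses of $\xi$, it is denoted $\eta^\xi_t$, and it stays below the statuses of $\xi_t$. Started fully infected, it is denoted $\eta^\circ_t$.

Divide space-time into cells $(x,j)=\{x\}\times[j\tau,(j+1)\tau)$. A cell is *bad* unless it has no reset and has a birth mark followed by a universal arrow from each neighbor. Cells are bad independently with a probability $\delta$, which we make small by fixing $\tau$ large and then $\varepsilon_1$ small.

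Bad cells are *dirty*. For $j\ge1$, the cell $(x,j)$ is also dirty if $(x,j-1)$ is bad, or if $(x-1,j-1)$, $(x,j-1)$ and $(x+1,j-1)$ are all dirty. By induction, $\eta^\circ$ is infected throughout every cell that is not dirty. A *cluster* is a component of dirty cells, with diagonal adjacency allowed, among the rows below a fixed one. Clusters are finite, because columns without bad cells separate them.

**Lemma 1.** *A cluster with outer boundary of length $k$ contains at least $k/8$ bad cells within distance 2 of that boundary.*

*Proof.* The boundary has equally many top and bottom edges, say $k_b$ of each, and equally many left and right edges, say $k_l$ of each. The cell above a bottom edge is bad.

Consider a left edge of $(x,j)$. Either $(x,j)$ or $(x,j-1)$ is bad, or else $(x-1,j-1)$ is dirty and its top edge belongs to the boundary. If $B$ counts the bad cells in question, then $k_b\le B$ and $k_l\le k_b+2B$. Hence $k=2k_b+2k_l\le8B$. ∎

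At most $C^k$ connected sets of $k$ edges contain or surround a given point. For small $\delta$, a cell is therefore dirty with probability at most $1/10$, and

$$\mathbb P(\text{its cluster has height or width at least }k)\le Ce^{-3k}.\tag{1}$$

We measure how far holes can affect a point $x$ by

$$V(\xi,x)^2=1+\int_0^\infty\sum_y e^{t/\tau-|x-y|/A}\,\mathbb P\big(\eta^\xi_t(y)\ne\eta^\circ_t(y)\big)\,dt,\tag{2}$$

where $A$ is a large constant. This weight ignores colors and decreases when statuses are raised. It equals 1 on fully infected states, and $V(\xi,y)\le e^{|x-y|/2A}V(\xi,x)$.

**Lemma 2.**

*(i) $\mathbb EV(\xi_t,x)^2\le\mathbb EV(\eta_t^\xi,x)^2\le e^{-t/\tau}V(\xi,x)^2+C$.*

*(ii) If $Z_t$ follows an interface, frozen when it disappears, then $\mathbb EV(\xi_t,Z_t)\le Ce^{-\gamma t}V(\xi,Z_0)+C$.*

*(iii) Turning one site into a hole multiplies $V$ by at most $C$.*

*(iv) On each side of $x$ there is an infected site within distance $C(1+\ln V(\xi,x))$.*

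*Proof.* (i) Restart $\eta^\circ$ from the fully infected state at time $t$. A difference between the two copies at time $t+t'$ traces back to time $t$ through neighboring differences, all in dirty cells. By (1) it has probability at most $Ce^{-2t'/\tau}$. Insert this in (2) and use the Markov property.

(ii) An interface jumps only when an arrow crosses it. For large $A$ and $t\le\tau$ this gives $\mathbb Ee^{|Z_t-Z_0|/A}\le e^{t/2\tau}$. By (i) and Cauchy–Schwarz, $\mathbb EV(\xi_t,Z_t)\le e^{-t/4\tau}V+C$. Now iterate.

(iii) Let $\xi'$ be $\xi$ with $y$ emptied. With probability at least $c$, the only mark involving $y$ during $[0,1]$ is one reset. Conditioned on this event, $\eta_1^\xi$ is stochastically below the unconditioned $\eta_1^{\xi'}$. So (i) gives $\mathbb EV(\eta_1^{\xi'},x)^2\le CV(\xi,x)^2$. By (2) and monotonicity, $V(\xi',x)^2\le C+C\,\mathbb EV(\eta_1^{\xi'},x)^2$.

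(iv) Suppose $[x,x+2j]$ contains only holes. Its midpoint remains a hole until time $j/C_0$ with probability $1-O(e^{-j})$. Thus $V^2\ge c\,e^{j/(C_0\tau)-j/A}$, and $A$ is large. The left side is symmetric. ∎

### B. A single interface and the neutral mortality

In subsections B–D the dynamics has no mutation. Let $\zeta$ have one interface $Z$, with N on its left, and write $V(\zeta)=V(\zeta,Z)$. Let $\zeta^\circ$ be such a state with no holes. The instantaneous drift $b$ and total jump rate $a$ of $Z$ are bounded functions of the two adjacent statuses. Constants in this subsection do not depend on $p_c,p_m$.

**Lemma 3.** *Processes started from $\zeta$ and $\zeta'$ can be coupled so that, except with probability $C(V(\zeta)+V(\zeta'))e^{-\gamma t}$, their interfaces make the same jumps and have the same adjacent statuses throughout $[t,2t]$.*

*Proof.* Put $n=\lfloor t/2\tau\rfloor$ and consider rows below $6n$. Except with probability $Ce^{-n}$, the interface stays within $C_1n$ of its starting point.

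By (2), the expected time in $[n\tau/2,n\tau]$ during which $\eta^\zeta$ and $\eta^\circ$ differ somewhere within distance $C_2n$ is at most $V^2e^{-n/2+C_2n/A}$. Take $C_2$ large and $A\ge4C_2$. By finite speed, except with probability $CV^2e^{-n/4}$, they agree within distance $(C_1+1)n$ throughout $[n\tau,6n\tau]$. We work on these events.

A cluster is *touched* if it contains a site adjacent to the interface at some time in $[n\tau,6n\tau)$. The interface crosses only holes. In each row it therefore either stays on a touched cluster or does not move.

Let $k$ be the total boundary length of the outermost touched clusters. These boundaries, together with at most $5n$ vertical edges, form a connected set that contains or surrounds the interface at time $n\tau$. Lemma 1 gives

$$\mathbb P(k\ge2n/3)\le Cn\sum_{k\ge2n/3}C^{k+5n}\delta^{k/8}\le Ce^{-n}.$$

Otherwise the touched clusters have width less than $n/3$ and meet fewer than $n/3$ rows.

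Choose a row $j\in[n,2n)$ that they do not meet. At time $j\tau$, start a second process with the same colors and marks but no holes. While the two interfaces agree, so do all colors. Differences of status then lie in holes of $\eta^\zeta$ and trace back to row $j$. A first difference adjacent to the interface would connect a touched cluster to row $j$, which is impossible. So the two interfaces agree until time $6n\tau$.

Finally, drive $\zeta$ and $\zeta'$ by the same marks in the frames of their interfaces. Each has more than $2n/3$ such rows in $[n,2n)$, so they have one in common. From then on both follow the same restarted process. Replacing the error bound by its square root proves the claim. ∎

Lemmas 2(ii) and 3 show that $Q_tb(\zeta^\circ)$ is Cauchy in $t$. Its limit is the velocity $v$, and

$$|Q_tb(\zeta)-v|\le CV(\zeta)e^{-\gamma t}.\tag{3}$$

Let $J_t(\zeta,y)$ be the change in $\mathbb EZ_t$ caused by curing or killing the infected site $y$ at time 0. The change cannot reach the interface before a time proportional to $|y-Z|$, except with exponentially small probability. Integrating (3) and using Lemma 2(iii),

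$$|J_t(\zeta,y)|\le C\min\{1+\ln V,\ Ve^{-\gamma|y-Z|}\}.\tag{4}$$

Call an interface *tidy* if $V\le V_0$ there and its four nearest sites are infected. Put $w=\beta_2/(\beta_2+\beta_3)$.

**Lemma 4.** *For each $\theta>0$ there are $V_0,t_0,\varepsilon>0$ such that, when $p_c,p_m\le\varepsilon$:*

*(i) $\zeta_t$ is tidy with probability at least $1-\theta$ for $t\ge t_0+C\ln V(\zeta)$.*

*(ii) For tidy $\zeta$ and $t\ge t_0$, $J_t$ is within $\theta$ of $w$ at the adjacent R site, and within $\theta$ of $w-1$ at the adjacent N site. The sum of $|J_t|$ over the other sites is at most $\theta$.*

*(iii) The difference quotients of $v$ in $p_m$ and in $p_c$ are within $C\sqrt\theta$ of $w$ and $w-1$, respectively.*

*Proof.* Choose $V_0$ large, then $T$ large, then $\varepsilon$ small.

(i) By Lemma 2(ii), $V>V_0$ has probability at most $C/V_0$. Apply Lemma 3 from time $t-2T$, comparing with $\zeta^\circ$. The interface of $\zeta^\circ$ stays between two infected sites until a cure or death mark hits one of them. Except with probability $C(e^{-\gamma T}+\varepsilon T)$, our interface therefore does the same during $[t-T,t]$. With the same error, the next site on each side receives a birth mark, then a universal arrow, and no cure or death mark. All four sites are then infected at time $t$.

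(ii) By (3), replacing $J_t$ by $J_T$ costs $CV_0e^{-\gamma T}$. Cure and death marks at the four sites before time $T$ contribute $O(\varepsilon T^2)$. In their absence, removing an adjacent site creates a hole that N refills with probability $w$ and R with probability $1-w$, up to $O(e^{-\gamma T})$. Removing any other site does not move the interface. Distant sites are summed using (4).

(iii) Let primes refer to the mortality $p_m'$. Duhamel's formula gives

$$\mathbb E'Z_t-\mathbb EZ_t=(p_m'-p_m)\int_0^t\mathbb E'\sum_{y\text{ in state }3}J_{t-t'}(\zeta_{t'},y)\,dt'.$$

By (4), $\sum_y|J|\le C(1+\ln V)^2$, so states that are not tidy contribute at most $C\sqrt\theta$ per unit time. Divide by $t$ and let $t\to\infty$. The argument for $p_c$ is the same. ∎

Since $v=0$ at $p_c=p_m=0$, for small $p_c>0$ the velocity has a unique zero $p_m^0$ in $(0,\varepsilon)$. Moreover,

$$p_m^0=(\beta_3/\beta_2+o(1))p_c,\qquad c\le v/s\le C.\tag{5}$$

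We now fix a small $\theta$ and such a $p_c$, and keep $p_m$ near $p_m^0$. Constants may depend on $p_c$.

### C. Encounters between interfaces

The *shadow* of an interface is obtained by extending its two colors to infinity, keeping all statuses and reflecting if necessary. By finite speed, an interface with no other within distance $d\ge Ct$ follows its shadow until time $t$, except with probability $Ce^{-\gamma d}$. Lemma 4(i) and (ii) apply to it with this error, since Lemma 2(ii) holds for any coloring.

Let $k$ be large, with $|v|\le k^{-20}$, and put $g=k^{1/4}$. Take two interfaces at distance $G_0$, with $\ln V\le k^{1/8}$ at both. Observe them at multiples of $g$. Stop as soon as one of the following occurs, in this order of priority:

- (F) $\ln V>k^{1/8}$ at one of them, or time $k^8$ has been reached.
- (D) One of them has been annihilated or has another interface within $\sqrt k$.
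- (U) Their distance is at least $k^2$.

**Lemma 5.**

*(i) $\mathbb P(F)\le Ck^{-3}$ and $\mathbb P(U)\le C(G_0+k)/k^2$.*

*(ii) If there are no other interfaces and $G_0\ge k$, then $\mathbb P(U)\ge1/(2k)$.*

*(iii) Suppose only that an interface with $\ln V\le k$ has another within distance $k$. With probability at least $c$, an annihilation occurs within time and distance $k^{10}$.*

*Proof.* Let $G_t$ be the distance, frozen at annihilation, and set $Y_i=\mathbb E[G_{(i+1)g}\mid\mathcal F_{ig}]$. Then $Y_i\ge0$ and $|Y_i-G_{ig}|\le Cg$.

Before stopping, (3) applied to both shadows bounds the drift of $Y_i$ by $C(g|v|+e^{-k^{1/8}})$. Its total drift is thus at most $k^{-11}$.

The conditional variance of a step is at least $cg\ge1$. To see this, consider the martingale $\mathbb E[G_{(i+2)g}\mid\mathcal F_t]$ during the second half of the step. Either interface is tidy with probability at least $1/2$. A death at its adjacent R site, which has rate $p_m$, then moves the martingale by at least $w/2$.

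Optional stopping bounds the expected number of steps by $Ck^4$. Together with Lemma 2(ii) and a union bound over observations, this bounds $\mathbb P(F)$.

Optional stopping also gives $\mathbb EY_{\rm final}=G_0+O(g)$, which bounds $\mathbb P(U)$ from above. For (ii) we may assume $G_0<k^2$. On (D) we have $Y_{\rm final}\le2\sqrt k$. In every case $Y_{\rm final}\le k^2+k$, apart from an exponentially small contribution. Hence $\mathbb P(U)\ge(k-3\sqrt k)/(k^2+k)$.

For (iii), first wait a time $Ck$. Except with probability $Ce^{-k^{1/8}}$, either an annihilation has occurred or the stopping procedure applies with $G_0\le C'k$. With probability $1-C/k$ we thus reach an annihilation, or the hypothesis of (iii) with $\sqrt k$ in place of $k$. Repeat until the scale lies in $[k_0,k_0^2)$. For a large constant $k_0$, the failure probabilities sum to less than $1/2$.

By Lemma 2(iv), there is now an infected site at bounded distance to the left of the pair. Prescribe at each subsequent site, in turn, a cure mark, a death mark, a birth mark and a universal arrow from the left, with no other marks nearby. This has probability at least $c$ in unit time. It paints a stretch covering both interfaces in one color, and so forces an annihilation. The time and distance bounds follow by summing over the scales and using finite speed. ∎

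### D. Mass balance and the fate of a mutant

Set

$$u=\max(|v|,\sqrt r),\qquad h=\ln^4(1/u),\qquad H=h^{1100},$$

and let $u$ be small. A quantity is *negligible* if it is $O(u^j)$ for every $j$, as is $e^{-c\sqrt h}$. The letter $q$ denotes an absolute constant that we enlarge finitely many times.

A point is *regular* if $\ln V\le\sqrt h$ there. An interface is *exceptional* if it is irregular or has another within distance $h^2$.

Take a weight $\varphi(x)=1/\cosh((x-y)/\ell)$ with $\ell\ge1/(uh)$. Let $N(\varphi)$ and $R(\varphi)$ be its sums over the sites of each color. Let $I(\varphi)$, $I_{\rm irr}(\varphi)$ and $I_{\rm ex}(\varphi)$ be its sums over all, irregular and exceptional interfaces. For a suitably large constant $C_3$, put

$$\Pi(\varphi)=C_3h^{20}\int_0^{h^{20}}Q_tI(\varphi)\,dt .$$

**Lemma 6.** *Omitting the argument $\varphi$, there is a constant $C_4$ such that*

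$$|L_0Q_hN-vI|\le C_4I_{\rm ex}+Ch\ell^{-2}N+u^{3/2}I,\tag{6}$$

$$C_4I_{\rm ex}\le-L_0\Pi+h^q\ell^{-1}I+C_4I_{\rm irr}.\tag{7}$$

*For $t\le2H$, a change at one site $x$ alters $Q_tN$ and $Q_tI$ by at most $C(1+t)\varphi(x)$. Summed over all transitions other than mutations, these alterations are at most $C(1+t)^2I$.*

*Proof.* We have $L_0Q_hN=Q_hL_0N$, and $L_0N$ is a sum over interfaces. An exceptional interface at $z$ contributes $O(\varphi(z))$. Any other may be replaced by its shadow, with negligible relative error. If N is on its left, it contributes

$$\varphi(z)\,\mathbb Eb(\zeta_h)+\varphi'(z)\,\mathbb E\big[b(\zeta_h)(Z_h-z)+\tfrac12a(\zeta_h)\big]+O(h^2\ell^{-2}\varphi(z)).$$

By (3), the first expectation is $v$, up to a negligible error. Split $Z_h-z$ at time $h/2$. The earlier part contributes $O(h|v|)$ to the second expectation, again by (3). By Lemma 3, the remainder equals its value $D=O(h)$ for $\zeta^\circ$, up to a negligible error.

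The opposite orientation reverses the sign of $D\varphi'(z)$. Over all interfaces these signed terms sum to

$$D\sum_{x\text{ colored N}}\big[\varphi'(x+\tfrac12)-\varphi'(x-\tfrac12)\big]=O(h\ell^{-2}N).$$

Including the exceptional interfaces in this sum costs $O(I_{\rm ex})$. The remaining errors are $O(h^4u^2)I$, which proves (6).

For (7), let $\alpha$ be the expected $\varphi$-weighted number of annihilations by time $t=h^{20}$. Jumps change an interface's weight by a relative amount $O(1/\ell)$, so $\alpha\le I-Q_tI+Ct\ell^{-1}I$. Lemma 5(iii) with $k=h^2$ applies to every regular exceptional interface. Each annihilation is counted by at most $Ch^{20}$ of them. Hence $I_{\rm ex}-I_{\rm irr}\le Ch^{20}\alpha$. Now use $L_0\int_0^tQ_{t'}I\,dt'=Q_tI-I$.

The last statements follow from finite speed. In the absence of mutation, a change can affect colors only if its range of influence meets an interface. ∎

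**Lemma 7.** *Let all sites have color N, except one regular infected site of color R. Let $G_t$ be the number of R-colored sites. For $H\le t\le2H$,*

$$\mathbb P(G_t>0)\le Ch^{-60}.$$

*If $V\le V_1$ at that site, then also $\mathbb EG_t\ge c(V_1)/\ln h$.*

*Proof.* Consider first any single R interval with $\ln V\le h^6$ at both ends. Integrate (6) and (7), letting $\ell\to\infty$. Here $\Pi\le Ch^{40}$, and Lemma 2(ii) bounds the expected irregular time by $Ch^6$. Thus

$$|\mathbb EG_t-G_0|\le Ch^{40}\qquad(t\le2H).\tag{8}$$

Take $k=h^{100}$. The interval can disappear only once, so Lemmas 5(iii) and 2(ii) give $\int_0^H\mathbb P(0<G_t\le k)\,dt\le Ck^{10}$. Since $\mathbb P(G_t>0)$ decreases in $t$, (8) gives $\mathbb P(G_H>0)\le Ch^{40}/k+Ck^{10}/H$. This is the first claim.

For the second, paint $k_0$ sites R by prescribed marks in unit time, leaving them infected. With probability at least $c$ this succeeds and leaves $V$ bounded, by Lemma 2(i) and Markov's inequality. Next forbid resets at the two end sites of this stretch for a long fixed time. This keeps $G\ge k_0$ and only raises $\eta$. By the proof of Lemma 2(ii), with probability at least $c$ we reach $G\ge k_0$ with $\ln V\le k_0^{1/8}$ at both ends.

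Apply Lemma 5(ii) at the scales $k_j=k_0^{2^j}$, until $k_m\in[h^{41},h^{82})$. This takes less time than $H$. It succeeds with probability at least

$$c\prod_{j<m}\frac1{2k_j}\ge\frac{c\,2^{-m}}{k_m}.$$

On success, $G\ge k_m$ and $\ln V\le h^6$. By (8), $\mathbb EG_t\ge c2^{-m}\ge c/\ln h$. ∎

### E. Extinction of the normal strain

We restore mutation and start from a fully infected state. Let $\chi$ be a weight of scale $\Lambda=r^{-2}$, centered at any chosen site. It is the argument of $N,I,\Pi$ unless another is shown.

Write $\langle f\rangle=\mathbb E\int_0^tf(\xi_{t'})\,dt'$, and let $O(1)$ mean bounded in $t$. The functions to which we apply $L$ are bounded and have summable dependence on individual sites, so $\langle Lf\rangle=O(1)$. We shall prove $\langle N\rangle=O(1)$.

*Irregular regions.* Let $U_N$ and $U_I$ be the sums of $\chi V$ over N-colored sites and over interfaces. Every N-colored site at time $t_1$ is joined by arrows to an N-colored site $x$ at time 0. Let $Y$ be the range of arrow chains from $x$ during this time. Lemma 2(i) and Cauchy–Schwarz give

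$$\mathbb E\big[(2Y+1)e^{Y/A}V(\xi_{t_1},x)\big]\le C(1+t_1)e^{t_1/4\tau}\big(e^{-t_1/2\tau}V(\xi,x)+C\big).$$

For a large fixed $t_1$, it follows that $\mathbb EU_N(\xi_{t_1})\le U_N/2+CN$.

The same argument gives $\mathbb EU_I(\xi_{t_1})\le U_I/2+CI+CrU_N$. The last term counts new interfaces, and uses the independence of mutation marks from the arrows and from $\eta$. Integrating in time,

$$\langle U_N\rangle\le C\langle N\rangle+O(1),\qquad\langle U_I\rangle\le C\langle I\rangle+Cr\langle N\rangle+O(1).\tag{9}$$

By Markov's inequality and Lemma 2(ii), both $I_{\rm irr}$ and $Q_HI_{\rm irr}$ are at most $Ce^{-\sqrt h/2}U_I$. Since $M\Pi\le h^qN$, (7) yields

$$\langle I_{\rm ex}\rangle\le h^qr\langle N\rangle+u^3\langle I\rangle+O(1).\tag{10}$$

*Interfaces are sparse.* Take weights $\varphi_y$ of scale $\ell=1/(uh)$ centered at $y$. Set $X_y=Q_hN(\varphi_y)$, so that $0\le X_y\le C\ell$. By Lemma 6,

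$$|LX_y|\le CuI(\varphi_y)+CI_{\rm ex}(\varphi_y)+Cu^2h^3N(\varphi_y).$$

Now $LX_y^2=2X_yLX_y+\Gamma(X_y)$, where $\Gamma$ sums the squared jumps multiplied by their rates. Let $I_*$ count tidy interfaces with no other within $h^2/2$. By Lemma 4(ii), a death adjacent to such an interface $z$ changes $X_y$ by at least $c\varphi_y(z)$. Hence $\sum_y\chi(y)\Gamma(X_y)\ge c\ell I_*$. Applying $L$ to $\sum_y\chi(y)X_y^2$ gives

$$\langle I_*\rangle\le C\ell\big[u\langle I\rangle+\langle I_{\rm ex}\rangle+u^2h^3\langle N\rangle\big]+O(1).$$

By Lemma 4(i), an interface that is not exceptional is counted by $I_*$ a time $h$ later with probability at least $c$. Nearby mutations during that time have probability only $O(rh^3)$. Thus $\langle I\rangle\le\langle I_{\rm ex}\rangle+C\langle I_*\rangle+O(1)$. Using (10) and $\ell u=1/h$, we obtain

$$\langle I\rangle\le h^qu\langle N\rangle+O(1).\tag{11}$$

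*Mutation removes mass.* Put $f=Q_H(Q_hN+\Pi)$. By (6) and (7),

$$L_0f\le(v+2u^{3/2})Q_HI+CQ_HI_{\rm irr}+Ch\Lambda^{-2}Q_HN.\tag{12}$$

Consider a mutation at a regular site $x$ with no interface within $H^2$. Finite speed reduces its effect to Lemma 7. Up to a negligible multiple of $\chi(x)$, it raises $Q_H\Pi$ by at most $Ch^{-20}\chi(x)$ and does not raise $Q_{H+h}N$. If $V\le V_1$ at $x$, it lowers $Q_{H+h}N$ by at least $c\chi(x)/\ln h$. Any other mutation changes $f$ by at most $H^2\chi(x)$.

By (9), N-colored sites with $V$ below a suitable constant account for at least $\langle N\rangle/2-O(1)$. By Lemma 2(iv), each of them that is far from all interfaces has a site in state 2 at bounded distance, with $V\le V_1$ for a suitable constant $V_1$. Irregular sites are controlled by (9). Consequently,

$$\langle Mf\rangle\le-\frac c{\ln h}\langle N\rangle+CH^4\langle I\rangle+O(1).\tag{13}$$

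Applying $L$ to $\int_0^HQ_tI\,dt$ also gives $\langle I\rangle\le\langle Q_HI\rangle+CH^2r\langle N\rangle+O(1)$. Combine this with (9), (12), (13) and $Q_HN\le CHN$. For small $u$,

$$\frac{cr}{\ln h}\langle N\rangle\le(v+3u^{3/2})\langle Q_HI\rangle+O(1).\tag{14}$$

If $v\le-\sqrt r$, the coefficient on the right is negative. If $-\sqrt r<v\le\sqrt r\,h^{-q-1}$, then $u=\sqrt r$. In that case $Q_HI\le2I$ and (11) bound the right side by $(3r/h)\langle N\rangle+O(1)$. Either way, $\langle N\rangle=O(1)$.

By (5), these cases cover part (b) when $K$ is large. The probability that the chosen site has color N is integrable and Lipschitz in time, so it tends to zero. Holes have probability at most $1/10$. This proves (b).

### F. Coexistence

Let $v>0$, so that $u=v$ under the hypothesis of (a). For a weight $\varphi_y$ of scale $\ell\ge1/v$, define

$$W_y=Q_hR(\varphi_y)+\Pi(\varphi_y).$$

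An interface stays in place for unit time with probability at least $c$, so $\Pi\ge ch^{20}I$. Also $|Q_hR-R|\le ChI$. With $q$ now fixed large enough,

$$R+ch^{20}I\le W\le R+h^qI.\tag{15}$$

Take $\ell=\lceil h^{q+2}/v\rceil$ and assume $r\le v^2h^{-2q-4}$, which the hypothesis of (a) ensures for large $K$. By Lemma 6, the jumps of $W$ are at most $h^q$, and

$$LW\le-\tfrac v2I+Ch/\ell+h^qr\ell+CI_{\rm irr},\qquad\Gamma(W)\le h^q(I+r\ell).\tag{16}$$

In this subsection we test regularity after infecting all holes farther than $\ell$ from the interface. Lemma 6 remains valid, since its time horizons are powers of $h$ and finite speed makes this modification negligible.

Put $\sigma=1/100$ and $T=C_5\ell/v$, with $C_5$ large. Call $y$ *good* if $W_y\le\sigma\ell$ and every interval of length $h^2$ within distance $2h\ell$ of $y$ contains at least $h$ infected sites.

**Lemma 8.** *Suppose $y$ is good. Except with negligible probability, $y-\ell$, $y$ and $y+\ell$ are good at time $T$, each with $W\le3\sigma\ell/4$, and $W_y\le2\sigma\ell$ throughout $[0,T]$.*

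*Proof.* We first control the holes. Call a cell *open* if neither it nor the cell below is bad. The cells that are not dirty are those reached from row 0 by open paths with steps $-1,0,1$. If such a path starts at an initially infected site, $\eta^\xi$ is infected along it.

We use two standard estimates for finitely dependent oriented percolation of high density [12,16]. Among $j$ starting sites, one has an infinite cluster except with probability $Ce^{-\gamma j}$. The probability that a cluster is infinite but fails to extend beyond distance $n/2$ on both sides at row $n$ is at most $Ce^{-\gamma n}$.

Apply these to each interval of length $h^2$, with center $x$. Except with negligible probability, one infected site in it sends open paths beyond both ends of $[x-n/3,x+n/3]$ at every row $n\ge h^{5/2}$. Any open path from row 0 ending in that interval crosses one of them, and can be switched onto it. So in this cone, $\eta^\xi$ and $\eta^\circ$ can differ only in dirty cells.

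By (1), we may assume that all relevant clusters have diameter less than $h/2$. Differences trace back through dirty cells, so none remains within distance $t/4\tau$ of $x$ for $h^3\le t\le T$. Thus $\eta^\xi=\eta^\circ$ within $2h\ell$ of $y$ during $[h^3,T]$, and within $3h\ell$ at time $T$. The bound on clusters gives the required infected sites at time $T$.

Now let $W$ be any of $W_{y-\ell},W_y,W_{y+\ell}$. Initially $W\le e\sigma\ell$, because $\varphi_{y\pm\ell}\le e\varphi_y$. Since $\mathbb EV(\eta_t^\circ,z)\le C$, we have $\int_{h^3}^TI_{\rm irr}\,dt\le1$ except with negligible probability. Stop if $W$ exceeds $3\sigma\ell$. Before then, (15) bounds the integral of $I_{\rm irr}$ over $[0,h^3]$ by $C\ell h^{-17}$. The terms $Ch/\ell+h^qr\ell$ in (16) integrate to $o(\ell)$.

Let $\mathcal M$ be the martingale part of $W$ and put $\lambda=v/(4h^q)$. The exponential martingale inequality bounds the probability that $\mathcal M_t-\lambda\int_0^t\Gamma(W)$ ever exceeds $\sigma\ell/10$ by $e^{-\lambda\sigma\ell/10}$, which is negligible. The same holds from any specified stopping time $t'$. Hence, except with negligible probability,

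$$W(t)\le W(t')-\frac v4\int_{t'}^tI\,dt''+\frac{\sigma\ell}4\qquad(t'\le t\le T).\tag{17}$$

Taking $t'=0$ shows that the stop does not occur, since $e+1/4<3$. It also gives $W_y\le2\sigma\ell$.

Moreover, $I\ge c$ whenever $\sigma\ell/2\le W\le3\sigma\ell$. Indeed, if $I$ is sufficiently small, there is no interface within a large multiple of $\ell$. Then $R\le\sigma\ell/4$ or $R\ge2\ell$, contrary to (15).

For large $C_5$, (17) therefore forces $W$ below $\sigma\ell/2$ before time $T$. Applying (17) from that moment gives $W(T)\le3\sigma\ell/4$. ∎

Set $\Delta=\lceil v^{-2}\rceil$. Sites farther than $4h\ell$ from $y$ affect these values of $W$ only negligibly. By finite speed, the goodness conclusions and the bound $W_y\le3\sigma\ell$ are therefore implied by an event determined by the initial state and the marks within distance $\Delta\ell/3$. This event fails with probability at most a negligible number $\epsilon$.

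Call $(i,j)$ *closed* if $i\ell$ is good at time $jT$ but this event fails during the next step. Conditioning on successive rows shows that $n$ specified points are all closed with probability at most $\epsilon^n$, provided those in a common row are at least $\Delta$ apart.

Group the points into $\Delta\times\Delta$ squares. A square is *occupied* if its whole bottom row is good. It is *blocked* if it or a horizontal neighbor contains a closed point. Goodness spreads by one point per row, so an occupied, unblocked square makes the three squares above it occupied. Any $n$ squares at mutual distances greater than 4 are all blocked with probability at most $(3\Delta^2\epsilon)^n$.

This is finitely dependent oriented percolation with density tending to 1 as $v\to0$. For such percolation, started with every site wet, the origin is wet at all large even times with probability at least $19/20$ [15, Section 4]. Starting from all sites in state 2, we conclude that $W_0\le3\sigma\ell$ with probability at least $9/10$ at each large time.

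We have $R\le W$ and $\sum_x\varphi_0(x)\sim\pi\ell$. By translation invariance, the density of color R is eventually at most $0.11$. Holes have density at most $0.1$, so $\liminf\rho_2\ge3/4$.

Any limit point of the time-averaged laws is stationary and translation invariant. Balance of state 3 gives $p_m\rho_3\ge p_r\rho_2>0$. This proves (a). ∎

## IV. Summary and Conclusions

We have located the end point of the boundary between the coexistence and resistant phases of the four-state model on a chain. For every sufficiently small fixed cure rate, it is the simple zero $p_m^0$ of the interface velocity. Every threshold mutation rate near it obeys

$$\lim_{p_m\downarrow p_m^0}\frac{\ln p_r^{\,c}}{\ln(p_m-p_m^0)}=2 .$$

The theorem also establishes both active phases of Ref. [3] at the birth and infection rates used there.

At fixed small $p_r$, the density of the normal strain passes from zero to at least $3/4$ across a mortality window of width at most $p_r^{1/2+o(1)}$. It therefore becomes discontinuous as $p_r\to0$. A DP power law cannot hold along this boundary with an amplitude and a range of validity that are uniform in $p_r$.

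Our analysis does not decide the universality class at fixed $p_r>0$, and it is compatible with the DP estimates of Ref. [3]. We have not shown that the boundary is a single curve inside the logarithmic window, nor removed the logarithms. Larger cure rates, including the re-entrant part of the phase diagram, are not covered.
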